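\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools,tikz}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\newtheorem*{FactorTheorem}{Theorem \ref{thm:factors}}
\newtheorem*{DagTheorem}{Theorem \ref{thm:dag}}
\newtheorem*{MountainTheorem}{Theorem \ref{thm:mountains}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\asc}{\mathrm{asc}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Short Proofs of Symmetry and Nonsymmetry for Chromatic Quasisymmetric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the three main theorems of Gillespie, Pappe, and Salois on the symmetry of chromatic quasisymmetric functions (CQFs). We first show that the factors of a nonzero symmetric function are symmetric, by letting a cycle of prime length act on irreducible polynomials. We then show that a connected acyclic graph with several sources or several sinks has a nonsymmetric CQF, by counting colorings of order ideals.

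Finally, we prove that mixed mountain graphs have symmetric CQFs. The transfer matrices of the two kinds of mountain turn out to be polynomials in a single matrix, and the theorem follows from one classical determinant.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph on the vertices $1,\ldots,n$, with each edge directed toward its larger endpoint. Shareshian and Wachs \cite{SW16} attached to $G$ the \textbf{chromatic quasisymmetric function (CQF)}
$$X_G(x;q)=\sum_{\kappa} q^{\asc(\kappa)}x_{\kappa(1)}\cdots x_{\kappa(n)}.$$
Here $\kappa$ runs over the proper colorings of $G$ by positive integers, and $\asc(\kappa)$ counts the edges $u\to v$ with $\kappa(u)<\kappa(v)$. Setting $q=1$ gives Stanley's chromatic symmetric function \cite{Stanley95}. For general $q$, symmetry depends on the orientation.

\begin{example}
The path $1\to2\to3$ has the symmetric CQF $q\,e_2e_1+(1+q+q^2)e_3$. For the path $1\to3\leftarrow2$, the monomials $x_1^2x_2$ and $x_1x_2^2$ have the different coefficients $q^2$ and $1$.
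\end{example}

Symmetry holds for natural unit interval graphs \cite{SW16} and for naturally labeled cycles \cite{EW20}. Gillespie, Pappe, and Salois \cite{GPS} studied the general question and proved three main results, which are their Theorems 1.4, 1.6, and 1.8. We reprove all three, using only linear algebra, direct counting, and unique factorization of polynomials in finitely many variables. The largest simplification is in the third.

The first result concerns products. We state it for arbitrary series, which includes the quasisymmetric case. The assumption that the factors are nonzero is necessary, and is implicit in \cite{GPS}.

\begin{thm}\label{thm:factors}
Let $f$ and $g$ be nonzero power series of bounded degree in $x_1,x_2,\ldots$ with coefficients in $\Q(q)$. If $fg$ is symmetric, then so are $f$ and $g$.
\end{thm}

The CQF of a graph is the product of the CQFs of its components, so the theorem has the following consequence.

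\begin{cor}
A graph has a symmetric CQF if and only if each of its components does.
\end{cor}

Three proofs of Theorem \ref{thm:factors} for quasisymmetric functions appear in \cite{GPS}. Two rest on structure theorems for the ring of quasisymmetric functions \cite{Hazewinkel,GrinbergReiner}. The third, due to Stanley, lets permutations act on the factors of $fg$, and relies on the theorem of Lam and Pylyavskyy \cite{LP} that bounded-degree series factor uniquely. We borrow Stanley's idea. By using a single cycle of prime length, we can work with ordinary polynomials and need none of these theorems.

The second result is an obstruction for connected graphs.

\begin{thm}\label{thm:dag}
If a connected directed acyclic graph has a symmetric CQF, then it has a directed path through all of its vertices. In particular, it has only one source and only one sink.
\end{thm}

As in \cite{GPS}, we examine the top coefficient in $q$, bound the size of an antichain, and consider a lowest vertex lying above two sources. The proof in \cite{GPS} also needs a comparison of sources with sinks, Dilworth's theorem, and a recoloring injection. One identity between coefficients replaces these three steps. The underlying statement about posets, Proposition \ref{prop:chains}, is not new. It is equivalent to the naturally labeled case of Stanley's conjecture on symmetric $P$-partition enumerators, for which McNamara \cite[Section 2]{McNamara} refers to \cite[Exercise 4.23]{EC1} and its errata. We do not use that result. We have not compared our argument with the solution given there, and we claim no priority over it.

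The third result supplies symmetric examples. Fix $k\ge2$. A \textbf{mountain} is either a $k$-clique or a $(k+1)$-clique from which the edge between the first and last vertices has been removed. The second kind is called \textbf{bottomless}. A \textbf{mixed mountain graph} is built from a sequence of $p\ge2$ mountains by identifying the last vertex of each with the first vertex of the next, and then adding a \textbf{bottom edge} from the very first vertex to the very last. Vertices are numbered from left to right, as in Figure \ref{fig:mountain}. (A single mountain would give a complete graph, whose CQF is a multiple of $e_n$.)

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2,every node/.style={circle,draw,inner sep=1.5pt,font=\small}]
\node (v1) at (0,0) {1};
\node (v2) at (0.75,1) {2};
\node (v3) at (1.5,0) {3};
\node (v4) at (2.2,1) {4};
\node (v5) at (3.3,1) {5};
\node (v6) at (4,0) {6};
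\node (v7) at (4.75,1) {7};
\node (v8) at (5.5,0) {8};
\foreach \a/\b in {1/2,2/3,1/3,3/4,3/5,4/5,4/6,5/6,6/7,7/8,6/8}
  \draw (v\a)--(v\b);
\draw (v1) to[bend right=22] (v8);
\end{tikzpicture}
\caption{Three mountains with $k=3$, the middle one bottomless, and the bottom edge.}
\label{fig:mountain}
\end{figure}

\begin{thm}\label{thm:mountains}
Every mixed mountain graph has a symmetric CQF.
\end{thm}

The proof in \cite{GPS} combines the involution of Shareshian and Wachs with three further ascent-preserving bijections, called cycle, reflect, and swap. It treats ordinary, bottomless, and mixed graphs in turn. Our proof uses transfer matrices and treats all of these graphs at once.

The closest earlier work is on cycles, the case $k=2$. Stanley \cite[Proposition 5.4]{Stanley95}, Ellzey \cite[Theorem 6.1]{Ellzey}, and Ellzey and Wachs \cite{EW20} applied the transfer-matrix method to a single edge, and the determinant and diagonal cofactors that we use for $k=2$ appear in \cite{EW20}. Tom and Vailaya \cite{TV} and Vailaya \cite{Vailaya} have expressed gluing of graphs by matrix products and traces in their work on chromatic symmetric functions. Our main new observation is Proposition \ref{prop:mountains}: for every $k$, the two mountain matrices can be read off from consecutive coefficients of one adjugate matrix.

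\subsection{Outline}

Section \ref{sec:background} fixes notation. Theorems \ref{thm:factors}, \ref{thm:dag}, and \ref{thm:mountains} are proved in Sections \ref{sec:factors}, \ref{sec:dag}, and \ref{sec:mountains}, respectively. The three proofs are independent of one another.

\section{Notation and Background}\label{sec:background}

\subsection{Symmetric functions}

Degrees always refer to the variables $x_i$. A series $f$ is \textbf{symmetric} if the coefficient $[\mu]f$ of a monomial $\mu$ depends only on the multiset of exponents of $\mu$. Let $f_N$ be the polynomial obtained by setting $x_i=0$ for all $i>N$. A series $f$ of bounded degree is symmetric if and only if every $f_N$ is a symmetric polynomial.

We write $e_r$ for the $r$th elementary symmetric function, and put $[r]_q=1+q+\cdots+q^{r-1}$ and $[r]_q!=[1]_q\cdots[r]_q$. Recall that $[r]_q!$ enumerates the orderings of $r$ distinct numbers by the number of pairs that appear in increasing order.

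\subsection{Posets and their colorings}

The vertices of a directed acyclic graph $G$ form a poset $P$, in which $u\le v$ when there is a directed path from $u$ to $v$. An \textbf{ideal} is a downward closed subset, and $I_v=\{u: u\le v\}$ is the ideal generated by $v$.

\begin{definition}
A coloring $\kappa$ of a finite poset $P$ is \textbf{strict} if $\kappa(u)<\kappa(v)$ whenever $u<v$. We set
$$K_P=\sum_{\kappa\text{ strict}}\ \prod_{v\in P}x_{\kappa(v)}.$$
\end{definition}

A coloring of $G=(V,E)$ is strict exactly when every edge is an ascent. Thus $K_P$ is the coefficient of $q^{|E|}$ in $X_G(x;q)$. If $P$ is a disjoint union of chains, with no relations between different chains, then $K_P$ is a product of $e_r$'s and is therefore symmetric.

\section{Factors of symmetric functions}\label{sec:factors}

\begin{lem}\label{lem:prime}
Let $f$ and $g$ be as in Theorem \ref{thm:factors}, with $h=fg$ symmetric. Let $\ell$ be an odd prime larger than the degree of $h$. Then every $\ell$-cycle $\sigma$ of the variables fixes $f$.
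\end{lem}

\begin{proof}
Take $N$ so large that $\sigma\in S_N$ and that $f_N$ and $g_N$ are nonzero. Up to scalars, the nonzero polynomial $h_N=f_Ng_N$ has fewer than $\ell$ irreducible factors over $\Q(q)$. Since $\sigma$ fixes $h_N$, it permutes these factors. Each orbit has size $1$ or $\ell$, so each factor is fixed up to a scalar. Hence $\sigma f_N=cf_N$ for some $c\in\Q(q)$. Now $c^\ell=1$ and $\ell$ is odd, so $c=1$. This holds for all large $N$, and so $\sigma f=f$.
\end{proof}

\begin{FactorTheorem}
Let $f$ and $g$ be nonzero power series of bounded degree over $\Q(q)$. If $fg$ is symmetric, then so are $f$ and $g$.
\end{FactorTheorem}

\begin{proof}
Take $\ell$ as in Lemma \ref{lem:prime}. Suppose a monomial contains $x_i$ but not $x_j$. Choose an $\ell$-cycle that sends $x_i$ to $x_j$ and whose other $\ell-2$ variables do not occur in the monomial. By the lemma, replacing $x_i$ with $x_j$ in the monomial does not change its coefficient in $f$. Such replacements carry any two monomials with the same multiset of exponents to a common monomial in fresh variables. Hence $f$ is symmetric, and the same argument applies to $g$.
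\end{proof}

\section{Nonsymmetry of directed acyclic graphs}\label{sec:dag}

Let $P$ be a poset with $n$ elements. For each minimal element $s$, let $C_s$ be the set of those $v$ for which $s$ is the only minimal element of $I_v$. Elements of different sets $C_s$ are incomparable.

\begin{lem}\label{lem:chain}
If $K_P$ is symmetric, then each $C_s$ is a chain.
\end{lem}

\begin{proof}
Let $a$ be the number of minimal elements. Only they can receive color $1$, so $K_P$ has degree at most $a$ in $x_1$, and hence in every variable. Any antichain is a color class of some strict coloring: color the elements strictly below it one at a time, then the whole antichain, then the remaining elements one at a time. So no antichain has more than $a$ elements. But two incomparable elements of $C_s$, together with the $a-1$ minimal elements other than $s$, would form an antichain of size $a+1$.
\end{proof}

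\begin{prop}\label{prop:chains}
If $K_P$ is symmetric, then $P$ is the disjoint union of the chains $C_s$.
\end{prop}

\begin{proof}
Suppose some element lies above two minimal elements. Among such elements $v$, let $m\ge3$ be the smallest value of $|I_v|$. Put
$$\mu=x_1^2x_2\cdots x_{m-1},\qquad \nu=x_1\cdots x_{m-2}x_{m-1}^2,\qquad \rho=x_m\cdots x_{n-1},$$
where $\rho=1$ if $m=n$. In a strict coloring with monomial $\mu\rho$ or $\nu\rho$, the colors below $m$ fill an ideal $I$ of size $m$, and the other colors give a linear extension of $P\setminus I$. Let $L_I>0$ be the number of these linear extensions. By symmetry,
\begin{equation}\label{eq:ideals}
0=[\mu\rho]K_P-[\nu\rho]K_P=\sum_{\substack{I\text{ ideal}\\|I|=m}}L_I\,\bigl([\mu]K_I-[\nu]K_I\bigr).
\end{equation}

If $I$ lies in the union of the chains $C_s$, then $K_I$ is symmetric and the term for $I$ is zero. Otherwise $I$ contains an element $v$ above two minimal elements, and $I=I_v$ by the choice of $m$. In that case $[\mu]K_I>0$, since two minimal elements can share color $1$. Also $[\nu]K_I=0$, since only $v$ can receive the largest color. So the term for $I$ is positive. There is at least one ideal of this second kind, which contradicts \eqref{eq:ideals}.
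\end{proof}

\begin{DagTheorem}
If a connected directed acyclic graph $G$ has a symmetric CQF, then it has a directed path through all of its vertices. In particular, it has only one source and only one sink.
\end{DagTheorem}

\begin{proof}
The series $K_P$ is a coefficient of $X_G(x;q)$, so it is symmetric, and $P$ is the union of the chains $C_s$. No edge joins two different chains and $G$ is connected, so $P$ is a single chain. Consecutive elements of $P$ are joined by an edge, because a longer directed path would pass through an element between them. This gives the required path. Only its first vertex can be a source, and only its last vertex can be a sink.
\end{proof}

\section{Symmetry of mixed mountain graphs}\label{sec:mountains}

Fix a number $N$ of colors, and let $\Lambda$ be the ring of symmetric polynomials in $x_1,\ldots,x_N$ over $\Q(q)$. All matrices are $N\times N$, and $I$ now denotes the identity. Put $D=\diag(x_1,\ldots,x_N)$. For scalars $a,b,c$ not involving the $x_i$, let $T(a,b,c)$ be the matrix with $a$ on the diagonal, $b$ everywhere above it, and $c$ everywhere below it.

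\subsection{A determinant and its cofactors}

The following evaluation uses a classical interpolation trick. Given $i\ne j$, call an index $s\ne i,j$ \textbf{inner} if it lies between $i$ and $j$, and \textbf{outer} otherwise. We write $\adj H=(\det H)H^{-1}$ for the adjugate of $H$.

\begin{lem}\label{lem:det}
Let $H=I+D\,T(a,b,c)$ with $b\ne c$, and put $u_s=1+(a-c)x_s$ and $v_s=1+(a-b)x_s$. Then
\begin{equation}\label{eq:det}
\det H=\frac{b\prod_s u_s-c\prod_s v_s}{b-c},
\end{equation}
which is symmetric in $x_1,\ldots,x_N$. The entry $(\adj H)_{ii}$ is the same expression with $s=i$ omitted from both products, and
\begin{equation}\label{eq:adj}
(\adj H)_{ij}=
\begin{cases}
\displaystyle -b\,x_i\prod_{s\text{ inner}}v_s\prod_{s\text{ outer}}u_s&\text{if }i<j,\\[3ex]
\displaystyle -c\,x_i\prod_{s\text{ inner}}u_s\prod_{s\text{ outer}}v_s&\text{if }i>j.
\end{cases}
\end{equation}
\end{lem}

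\begin{proof}
Let $H(y)=H-yD\,T(1,1,1)$. Since $D\,T(1,1,1)$ has rank one, every minor $m(y)$ of $H(y)$ has degree at most one in $y$. Therefore
\begin{equation}\label{eq:interp}
m(0)=\frac{b\,m(c)-c\,m(b)}{b-c}.
\end{equation}
The matrix $H(c)$ is upper triangular with diagonal entries $u_s$, and $H(b)$ is lower triangular with diagonal entries $v_s$. This gives the determinant and the diagonal cofactors.

Now let $i<j$. Then $(\adj H(b))_{ij}=0$ by triangularity. In row $s$ of $H(c)$, every entry above the diagonal is $(b-c)x_s$. Expanding the inverse as a geometric series gives
$$\bigl(H(c)^{-1}\bigr)_{ij}
=\frac1{u_j}\sum_{i=s_0<\cdots<s_r=j}\ \prod_{t=0}^{r-1}\frac{(c-b)x_{s_t}}{u_{s_t}}
=\frac{(c-b)x_i}{u_iu_j}\prod_{s\text{ inner}}\Bigl(1+\frac{(c-b)x_s}{u_s}\Bigr).$$
The factor indexed by $s$ equals $v_s/u_s$. Multiplying by $\det H(c)=\prod_su_s$ and applying \eqref{eq:interp} proves the first case of \eqref{eq:adj}. Reversing the order of the indices exchanges $b$ with $c$ and $u_s$ with $v_s$, which gives the second.
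\end{proof}

\subsection{Mountain matrices}

Put $d=k-1$. Between its two endpoints, an ordinary mountain has $d-1$ vertices and a bottomless mountain has $d$. We call these the \textbf{upper vertices}.

\begin{definition}
The \textbf{transfer matrix} of a mountain has as its $(i,j)$ entry the sum of
$$q^{\asc(\kappa)}\prod_{v\ne\text{last vertex}}x_{\kappa(v)}$$
over the proper colorings $\kappa$ of the mountain, with colors at most $N$, in which the first vertex has color $i$ and the last has color $j$. We write $M$ for the matrix of an ordinary mountain and $B$ for that of a bottomless one.
\end{definition}

An edge from color $i$ to color $j$ has weight $A_{ij}$, where $A=T(0,q,1)$. An upper vertex of color $s$ forms $\chi(s>i)+\chi(s<j)$ ascents with the two endpoints, where $\chi$ is $1$ for a true statement and $0$ for a false one. Define $F_r(i,j)$ by
\begin{equation}\label{eq:F}
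\sum_{r\ge0}F_r(i,j)z^r=\prod_{s\ne i,j}\bigl(1+q^{\chi(s>i)+\chi(s<j)}x_sz\bigr).
\end{equation}
Choosing the set of colors on the upper vertices, and then their order, gives
\begin{equation}\label{eq:MB}
M_{ij}=[d-1]_q!\;x_iA_{ij}F_{d-1}(i,j),\qquad B_{ij}=[d]_q!\;x_iF_d(i,j).
\end{equation}

The product \eqref{eq:F} has the same shape as \eqref{eq:adj}. To match them, we want $a-c=1$, $a-b=q$, and $b=q^dc$. Solving these equations leads to the following definition.

\begin{definition}
Define matrices $Z$ and $P_0,P_1,\ldots$ by
$$Z=D\;T\Bigl(1-\frac1{[d]_q},\ -\frac{q^d}{[d]_q},\ -\frac1{[d]_q}\Bigr),\qquad \adj(I+zZ)=\sum_{r\ge0}P_rz^r.$$
\end{definition}

\begin{prop}\label{prop:mountains}
We have
$$M=[d]_q!\,P_d\qquad\text{and}\qquad B=[d]_q!\,\bigl([d]_qP_{d+1}+q^de_{d+1}I\bigr).$$
Consequently $M$ and $B$ lie in the ring $\Lambda[Z]$ of polynomials in $Z$ with coefficients in $\Lambda$.
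\end{prop}

\begin{proof}
Apply Lemma \ref{lem:det} to $I+zZ$, for which $u_s=1+x_sz$ and $v_s=1+qx_sz$. In \eqref{eq:F}, the power of $q$ is $q^1$ for outer $s$. For inner $s$ it is $q^2$ if $i<j$, and $q^0$ if $i>j$. So for $i>j$ the product over $s$ in \eqref{eq:adj} equals \eqref{eq:F}, and for $i<j$ it equals \eqref{eq:F} with $z$ replaced by $z/q$. Hence
$$[d]_q\,(P_{r+1})_{ij}=
\begin{cases}
q^{d-r}x_iF_r(i,j)&\text{if }i<j,\\
x_iF_r(i,j)&\text{if }i>j.
\end{cases}$$
Taking $r=d-1$ and $r=d$ and comparing with \eqref{eq:MB} proves both formulas off the diagonal.

On the diagonal, Lemma \ref{lem:det} gives
$$(P_r)_{ii}=\frac{q^d-q^r}{q^d-1}\,e_r^{(i)},$$
where $e_r^{(i)}$ is $e_r$ with $x_i$ set to zero. Thus $(P_d)_{ii}=0=M_{ii}$, and
$$[d]_q(P_{d+1})_{ii}+q^de_{d+1}=q^d\bigl(e_{d+1}-e_{d+1}^{(i)}\bigr)=q^dx_ie_d^{(i)}=x_iF_d(i,i),$$
as required by \eqref{eq:MB}.

Finally, we have
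\begin{equation}\label{eq:series}
\adj(I+zZ)=\det(I+zZ)\sum_{m\ge0}(-z)^mZ^m,
\end{equation}
and $\det(I+zZ)\in\Lambda[z]$ by \eqref{eq:det}. So every $P_r$ lies in $\Lambda[Z]$.
\end{proof}

\begin{example}
For $k=2$ we get $Z=-DA$, $M=-Z$, and $B=Z^2$, in agreement with the fact that the two mountains are paths with one and two edges. For $k=3$, the triangle has transfer matrix $M=(1+q)Z^2-qe_1Z$.
\end{example}

\subsection{The bottom edge}

A second use of \eqref{eq:det} accounts for the bottom edge.

\begin{lem}\label{lem:trace}
Let $C=T(a,b,c)$ with $a,b,c\in\Q(q)$. Then $\tr(WDC)\in\Lambda$ for every $W\in\Lambda[Z]$.
\end{lem}

\begin{proof}
The matrix $I+zZ+tDC$ again has the form in Lemma \ref{lem:det}. Its two off-diagonal parameters differ by $(1-q)z+(b-c)t\ne0$, so its determinant lies in $\Lambda[z,t]$. By cofactor expansion, the coefficient of $t$ in this determinant is $\tr(\adj(I+zZ)DC)$. By \eqref{eq:series}, this equals
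$$\det(I+zZ)\sum_{m\ge0}(-z)^m\tr(Z^mDC).$$
The first factor lies in $\Lambda[z]$ and has constant term $1$, so it is invertible in $\Lambda[[z]]$. Therefore $\tr(Z^mDC)\in\Lambda$ for every $m$, and the lemma follows by linearity over $\Lambda$.
\end{proof}

\begin{MountainTheorem}
Every mixed mountain graph $G$ has a symmetric CQF.
\end{MountainTheorem}

\begin{proof}
Let $W$ be the product of the transfer matrices of the mountains of $G$, from left to right. Then $W_{ij}$ enumerates the proper colorings of the chain of mountains whose first vertex has color $i$ and whose last has color $j$, with the variable of the last vertex left out. Restoring that variable and the weight of the bottom edge gives
\begin{equation}\label{eq:trace}
X_G(x_1,\ldots,x_N;q)=\sum_{i,j}W_{ij}\,x_j\,A_{ij}=\tr\bigl(WD\,T(0,1,q)\bigr).
\end{equation}
We have $W\in\Lambda[Z]$ by Proposition \ref{prop:mountains}, so this trace is symmetric by Lemma \ref{lem:trace}. Since $N$ was arbitrary, $X_G(x;q)$ is symmetric.
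\end{proof}

\begin{remark}\label{rem:variants}
Being polynomials in $Z$, the matrices $M$ and $B$ commute. Thus $X_G(x;q)$ does not depend on the order of the mountains, which is what the swap map of \cite{GPS} establishes. Deleting the bottom edge replaces $T(0,1,q)$ in \eqref{eq:trace} by $T(1,1,1)$, so the resulting CQF is also symmetric and independent of the order.
\end{remark}

We also recover the classification of trees and cycles from \cite{GPS}.

\begin{cor}
An oriented tree has a symmetric CQF if and only if it is a directed path. An acyclically oriented cycle has a symmetric CQF if and only if it is a directed path together with an edge from its first vertex to its last.
\end{cor}

\begin{proof}
If the CQF is symmetric, Theorem \ref{thm:dag} gives a directed path through all vertices. A tree has no further edges. A cycle has one, whose direction is forced by acyclicity. The converse is the case $k=2$ of Theorem \ref{thm:mountains} and Remark \ref{rem:variants}, apart from the paths on one and two vertices, whose CQFs are $e_1$ and $(1+q)e_2$.
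\end{proof}

\end{document}
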